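\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Multi-frequency statistics of a pulse reflected by a disordered waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fluctuations of a pulse reflected by a semi-infinite disordered $N$-mode waveguide depend on the joint distribution of the reflection matrix $r$ at many frequencies. We obtain this distribution in closed form, for any number of frequencies and modes, with or without absorption, and with or without time-reversal symmetry. The solution rests on a Darboux transformation that leaves the disorder ensemble invariant. For two real frequencies it reduces to the sum of a Cauchy matrix and a Wishart matrix. If time-reversal symmetry is broken, or if $N=1$, every correlator of $\det r$ is a ratio of two determinants and the resonances form a determinantal point process. For $N=1$ this gives all moments of the reflected pulse. The deviation from Rayleigh statistics changes sign as a function of time and then saturates.
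\end{abstract}

\maketitle

A short pulse sent into a disordered waveguide comes back as a long and irregular echo. The mean intensity of the echo is set by the correlation of the reflection matrix $r(\omega)$ at two frequencies. White, Sheng, Zhang, and Papanicolaou \cite{White} found that it falls off as $t^{-2}$ in one dimension. Titov and Beenakker \cite{TB} showed that with $N$ modes this law takes over from a diffusive $t^{-3/2}$ decay after $N^2$ scattering times $\tau_s$. They also calculated the distribution of the eigenphases of $r^\dagger(\omega_1)r(\omega_2)$, in terms of the eigenvectors of a non-Hermitian matrix. For $N>1$ their solution requires broken time-reversal symmetry, which is the exception for classical waves. Two frequencies, moreover, give only the mean of the echo. Its variance involves four, and is known in the limit of a very short pulse, when the echo is Gaussian \cite{Burridge}.

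Other exact results for this geometry concern a single complex frequency. The reflection eigenvalues of an absorbing waveguide follow the Laguerre ensemble \cite{BPB}, and Fyodorov \cite{FyodorovN} has recently extended this distribution to white-noise potentials of any strength. One complex frequency is also enough for the mean density of resonances, which is now known for one mode \cite{KS,FM} and for thick wires \cite{FST}. Exponentially narrow resonances are known to have Poisson statistics \cite{Klopp}. We are not aware of a joint distribution at three or more frequencies, or of resonance correlation functions in the presence of localisation. Here we solve the problem for any number of frequencies. The main result is Eq.~(\ref{main}). From it and the invariance property behind it we derive the missing two-frequency distribution (\ref{twofreq}), the correlators (\ref{detrule}) and (\ref{dpp}), and the variance (\ref{variance}) of the echo.

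Our starting point is the isotropic model of a weakly disordered waveguide that underlies Refs.~\cite{TB,BPB}. The disorder fills the half line $s<0$. The amplitudes $\psi_+$ and $\psi_-$ of the $N$ outgoing and $N$ incoming modes obey the Stratonovich equation
\begin{equation}
d\psi=(\tfrac{i}{2}\omega\sigma\,ds+dQ)\psi,\qquad
\psi=\begin{pmatrix}\psi_+\\ \psi_-\end{pmatrix},\quad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
dQ=\begin{pmatrix}0&dB\\ dB^\dagger&0\end{pmatrix}.
\label{wave}
\end{equation}
The complex $N\times N$ matrix $B(s)$ is a Brownian motion with weight $\exp(-\int ds\,\Tr\dot B^\dagger\dot B)=\exp(-\frac12\int ds\,\Tr\dot Q^2)$. It is symmetric if time-reversal symmetry holds ($\beta=1$) and unconstrained otherwise ($\beta=2$). Forward scattering has been removed by a frequency-independent rotation of the modes, which does not alter the distribution of $B$. The frequency is measured from that of the carrier, and its imaginary part describes uniform absorption. The unit of time is
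\begin{equation}
t_0=2\kappa\alpha\tau_s,\qquad \kappa=\tfrac12\beta(N-1)+1,
\end{equation}
with $\alpha$ the numerical coefficient of Ref.~\cite{TB} \cite{noteFP}.

The flux satisfies $d(\psi^\dagger\sigma\psi)=-({\rm Im}\,\omega)\,\psi^\dagger\psi\,ds$. For ${\rm Im}\,\omega>0$, a solution with $\psi^\dagger\sigma\psi\le0$ for all $s\le0$ is therefore square integrable. According to Weyl theory \cite{Weyl}, the square-integrable solutions form an $N$-dimensional space on which $\sigma$ is negative definite. Any $2N\times N$ basis $\psi$ of this space gives $r=\psi_+\psi_-^{-1}$ at $s=0$, a relation that we write as $\binom r1\sim\psi$. The matrix $r(\omega)$ is analytic, with $r^\dagger r<1$. Real frequencies are reached as boundary values \cite{noteReal}.

To state the invariance property we need a random projector. Let $\Pi=\chi(\chi^\dagger\sigma\chi)^{-1}\chi^\dagger\sigma$, where $\chi$ is a $2N\times k$ matrix with $\chi^\dagger\sigma\chi<0$. Then $\sigma\Pi$ is Hermitian and $\sigma\Pi\le0$. The range of $\Pi$ consists of the vectors $\binom{A\xi}{\xi}$, with $\xi$ in a $k$-dimensional subspace $V$ of $\mathbb C^N$ and $A^\dagger A<1$ on $V$. Mostly we take $k=N$, so that $A$ is an $N\times N$ matrix (symmetric for $\beta=1$). For $\beta=2$ we will also use $k=N-1$. Conjugation of $\Pi$ by a flux-conserving transfer matrix preserves the measure
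\begin{equation}
d\Pi=dV\,dA\,\det(1-A^\dagger A)^{-2\kappa},
\label{measure}
\end{equation}
with $dV$ uniform and $dA$ flat \cite{Hua}. (For $\beta=2$ and any $k$ this is $d\chi/|\det\chi^\dagger\sigma\chi|^{2N}$, modulo changes of basis.) For $y>0$ we define the probability distribution
\begin{equation}
P_y(d\Pi)\propto e^{y\Tr\sigma\Pi}\,d\Pi,\qquad \Tr\sigma\Pi=k-2\Tr(1-A^\dagger A)^{-1}.
\label{gibbs}
\end{equation}

Now fix $z=\nu+iy$. Draw $\Pi$ from $P_y$, let $\tilde r(\omega)$ be the reflection matrix of an independent waveguide, and define $r(\omega)$ by
\begin{equation}
\binom{r(\omega)}{1}\sim D(\omega)\binom{\tilde r(\omega)}{1},\qquad
D(\omega)=\Pi+b_z(\omega)(1-\Pi),\qquad b_z(\omega)=\frac{\omega-z}{\omega-\bar z}.
\label{step}
\end{equation}
We claim that {\em the random functions $r$ and $\tilde r$ have the same distribution}. For $k=N$ one has $r(z)=A$. Once its value at one frequency has been split off, the reflection matrix thus looks statistically as it did before.

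The proof combines the Darboux transformation of soliton theory \cite{Darboux} with the time reversal of a stationary diffusion. The second ingredient is borrowed from the Brownian analogues of Burke's theorem \cite{Burke}. Draw $\Pi$ from $P_y$ at $s=-L$, independently of $Q$, and let Eq.~(\ref{wave}) at frequency $z$ carry its range towards $s=0$. The flux decreases along the way, so $\sigma$ remains negative on the range and $\Pi(s)$ exists for all $s>-L$. Differentiating the expression for $\Pi$ in terms of $\chi$, we find
\begin{equation}
d\Pi=[\,dY+\tfrac i2\nu\sigma\,ds,\,\Pi\,],\qquad dY=dQ-\tfrac12 yJ\,ds,\qquad J=[\sigma,\Pi].
\label{dPi}
\end{equation}
The matrix $J$ is Hermitian and block off-diagonal, like $dQ$. For $k=N$ its upper block is $2A(1-A^\dagger A)^{-1}$, which is symmetric when $A$ is. We introduce a second realisation of the disorder,
\begin{equation}
d\tilde Q=dQ-yJ\,ds=dY-\tfrac12yJ\,ds .
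\end{equation}

By Girsanov's theorem \cite{RY}, the joint distribution of $\Pi(-L)$ and $Y$ is proportional to
\begin{equation}
d\Pi(-L)\,{\cal W}(dY)\,
\exp\Big[y\Tr\sigma\Pi(-L)-\frac y2\int^{\rm f}\!\Tr J\,dY-\frac{y^2}{8}\int\Tr J^2ds\Big].
\label{forward}
\end{equation}
Here ${\cal W}$ is the Wiener measure of $Q$, and the integrals run from $-L$ to $0$. The labels f and b denote forward and backward It\^o integrals, whose mean is the Stratonovich integral. At fixed $Y$, Eq.~(\ref{dPi}) is a conjugation by a flux-conserving matrix, hence $d\Pi(-L)=d\Pi(0)$. It also gives $d\Tr\sigma\Pi=-\Tr J\,dY$ in the Stratonovich sense. Expression (\ref{forward}) is therefore equal to
\begin{equation}
d\Pi(0)\,{\cal W}(dY)\,
\exp\Big[y\Tr\sigma\Pi(0)+\frac y2\int^{\rm b}\!\Tr J\,dY-\frac{y^2}{8}\int\Tr J^2ds\Big].
\end{equation}
This is Girsanov's formula read from $0$ down to $-L$. (The exponential factor is a true martingale, because the total weight has not changed.) It says that $\Pi(0)$ has distribution $P_y$, and that $\tilde Q$ is a Brownian motion independent of $\Pi(0)$. In particular $\Pi(s)$ is stationary, so we may let $L\to\infty$.

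It remains to relate the reflection matrices of $Q$ and $\tilde Q$. With $S=\bar z+2iy\Pi$ and the identity $J=J\Pi+\Pi J$, Eq.~(\ref{dPi}) becomes $dS=[dQ,S]+\frac i2[\sigma,S]S\,ds$. Consequently, for any solution $\psi$ of Eq.~(\ref{wave}),
\begin{equation}
d[(\omega-S)\psi]=\big(\tfrac i2\omega\sigma\,ds+dQ+\tfrac i2[\sigma,S]\,ds\big)(\omega-S)\psi
=(\tfrac i2\omega\sigma\,ds+d\tilde Q)(\omega-S)\psi .
\end{equation}
Since $D=(\omega-z)(\omega-S)^{-1}$, the matrix $D$ maps solutions in the medium $\tilde Q$ to solutions in the medium $Q$. It keeps the flux negative at every $s$, because
\begin{equation}
D^\dagger\sigma D=|b_z|^2\sigma+(1-|b_z|^2)\,\sigma\Pi\le|b_z|^2\sigma .
\label{fluxD}
\end{equation}
The two reflection matrices are thus related by Eq.~(\ref{step}) with $\Pi=\Pi(0)$. This proves the claim.

Repeated use of Eq.~(\ref{step}) with $k=N$, at distinct frequencies $z_j=\nu_j+iy_j$, expresses $r_j=r(z_j)$ in terms of independent matrices $A_j$:
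\begin{equation}
\binom{r_j}{1}\sim D_1(z_j)\cdots D_{j-1}(z_j)\binom{A_j}{1},\qquad
A_j=\Gamma_j(2y_j+\Gamma_j^\dagger\Gamma_j)^{-1/2}.
\label{recursion}
\end{equation}
Each $\Gamma_j$ has the Gaussian density $\pi^{-N\kappa}e^{-\Tr\Gamma^\dagger\Gamma}$ and is symmetric for $\beta=1$. Indeed, the squared singular values $R_m$ of a flat matrix have weight $\prod_{m<m'}|R_m-R_{m'}|^\beta$, so the substitution for $A$ turns Eq.~(\ref{measure}) into $d\Pi=(2y)^{-N\kappa}d\Gamma$, while $(1-A^\dagger A)^{-1}=1+\Gamma^\dagger\Gamma/2y$. Equation (\ref{recursion}) is the Schur--Nevanlinna algorithm of interpolation theory \cite{Dym}, and the content of our claim is that its parameters are independent.

The joint density takes a compact form in terms of the $nN\times nN$ Pick matrix $\Lambda$, with blocks
\begin{equation}
\Lambda_{jl}=\frac{1-r_j^\dagger r_l}{d_{jl}},\qquad d_{jl}=i(\bar z_j-z_l).
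\end{equation}
(If the signal $\sum_jc_je^{-iz_jt}$ is incident for $t<0$, then $c^\dagger\Lambda c$ is the energy inside the medium at $t=0$.) The density vanishes unless $\Lambda>0$, in which case
\begin{equation}
P(r_1,\dots,r_n)=\Big[\pi^{-n}\det\Big(\frac1{d_{jl}}\Big)\Big]^{N\kappa}
(\det\Lambda)^{-2\kappa}\exp\Big[2N\sum_jy_j-\sum_{j,l}\Tr(\Lambda^{-1})_{jl}\Big].
\label{main}
\end{equation}
The reference measure is the flat one of the metric $\sum_j\Tr dr_j^\dagger dr_j$.

For $n=1$ this is Eq.~(\ref{gibbs}), normalised by the Gaussian substitution, and it agrees with the Laguerre ensemble of Ref.~\cite{BPB}. For larger $n$ we use induction, applying Eq.~(\ref{step}) at $z_1$. Write $\psi_j=\binom{r_j}{1}$ and $b_j=b_{z_1}(z_j)$. From $\psi_j^\dagger\sigma\psi_l=-d_{jl}\Lambda_{jl}$ and $1-b_j=d_{11}/d_{1j}$ we have, for $j\ge2$,
\begin{equation}
b_jD(z_j)^{-1}\psi_j=\psi_j-\psi_1\Lambda_{11}^{-1}\Lambda_{1j}=\binom{\tilde r_j}{1}v_j,\qquad
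v_j=1-\Lambda_{11}^{-1}\Lambda_{1j}.
\end{equation}
Since $d_{j1}+d_{1l}-d_{11}=d_{jl}$, the Pick matrix $\tilde\Lambda$ of $\tilde r_2,\dots,\tilde r_n$ satisfies
\begin{equation}
v_j^\dagger\tilde\Lambda_{jl}v_l=\Lambda_{jl}-\Lambda_{j1}\Lambda_{11}^{-1}\Lambda_{1l}.
\end{equation}
The right-hand side is the Schur complement of $\Lambda_{11}$. Hence $\Lambda>0$ if and only if $\Lambda_{11}>0$ and $\tilde\Lambda>0$, and block inversion gives
\begin{equation}
\det\Lambda=\det\Lambda_{11}\det\tilde\Lambda\prod_{j\ge2}|\det v_j|^2,\qquad
\sum_{j,l}(\Lambda^{-1})_{jl}=\Lambda_{11}^{-1}+\sum_{j,l\ge2}(\tilde\Lambda^{-1})_{jl}.
\end{equation}
The matrix $b_j^{1/2}D(z_j)^{-1}$ has unit determinant, and is symplectic for $\beta=1$. The linear fractional map $r_j\mapsto\tilde r_j$ that it induces therefore has Jacobian $|\det(b_j^{-1/2}v_j)|^{-4\kappa}=|b_j|^{2N\kappa}|\det v_j|^{-4\kappa}$ \cite{Hua}. Multiplying $P(r_1)P(\tilde r_2,\dots,\tilde r_n)$ by these Jacobians, and using Cauchy's determinant
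\begin{equation}
\det(1/d_{jl})=\prod_j(2y_j)^{-1}\prod_{j<l}|b_{z_j}(z_l)|^2,
\label{cauchy}
\end{equation}
we arrive at Eq.~(\ref{main}).

In the absence of absorption it is simpler to use Eq.~(\ref{recursion}). For $y_j\to0$ at fixed $\Gamma_j$,
\begin{equation}
A_j\to U_j=\Gamma_jW_j^{-1/2},\qquad
D_j(\omega)\to1+\frac{i}{\omega-\nu_j}\binom{U_j}{1}W_j\,(-U_j^\dagger,\ 1),\qquad W_j=\Gamma_j^\dagger\Gamma_j ,
\label{real}
\end{equation}
and each $U_j$ belongs to the circular ensemble. Equations (\ref{recursion}) and (\ref{real}) give the joint distribution at any number of real frequencies. For $n=2$ consider $C=r_1^\dagger r_2$, with eigenphases $\phi_m$ and $\delta\omega=\nu_2-\nu_1>0$. Substitution yields
\begin{equation}
-i\,\frac{1+C}{1-C}=-i\,\frac{1+U_1^\dagger U_2}{1-U_1^\dagger U_2}+\frac{2W_1}{\delta\omega}.
\label{sum}
\end{equation}
The left-hand side has eigenvalues $x_m=\cot(\phi_m/2)$. Decompose $\Gamma_1=u'\mu^{1/2}u$, with $\mu$ diagonal and $u'=u^T$ for $\beta=1$, and conjugate Eq.~(\ref{sum}) by $u$. Then $W_1$ becomes $\mu$, which has the eigenvalue distribution of a positive matrix with density $e^{-\Tr W}$. The product $U_1^\dagger U_2$ becomes $u'^\dagger U_2u^\dagger$, a member of the circular ensemble independent of $\mu$. Its Cayley transform $H$ has the Cauchy density $\propto\det(1+H^2)^{-\kappa}$ \cite{Hua}. It follows that
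\begin{equation}
P(x_1,\dots,x_N)\propto\prod_{m<m'}|x_m-x_{m'}|^\beta\int_{H<X}\frac{dH}{\det(1+H^2)^{\kappa}}\,
e^{-\frac12\delta\omega\Tr(X-H)},
\label{twofreq}
\end{equation}
where $X={\rm diag}(x_m)$ and $H$ is real symmetric ($\beta=1$) or Hermitian ($\beta=2$).

This is the stationary solution of the Fokker--Planck equation of Ref.~\cite{TB}, now for both symmetry classes. (A similar constrained matrix integral describes the admittance at one real energy \cite{FyodorovN}.) The ensemble that interpolates between the localised and ballistic regimes, left unidentified in Refs.~\cite{TB,Review}, is the sum of a Wishart matrix and an independent Cauchy matrix. The first dominates for $\delta\omega\to0$ and the second for $\delta\omega\to\infty$. An average over the phase of $U_2$ replaces $U_2$ by zero in $C$, so that $\la C\ra=\la W_1(W_1-i\delta\omega)^{-1}\ra$. We thus recover the power spectrum of Ref.~\cite{TB} in the form $a(t)=N^{-1}\la\Tr W_1e^{-W_1t}\ra$.

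From here on we take $\beta=2$, which includes every single-mode waveguide, and study $f(\omega)=\det r(\omega)$. Its zeros $\zeta$ in the upper half plane are the mirror images of the resonance poles, and $\eta={\rm Im}\,\zeta$ is the half-width of the resonance. We first show that for any bounded continuous functional $\Phi$
\begin{equation}
\big\la\delta^2\big(f(\zeta)\big)\,\Phi[f]\big\ra=\frac{2\eta}{\pi}\,\ell(\eta)\,\big\la\Phi[b_\zeta f]\big\ra,\qquad
\ell(\eta)=L^{(1)}_{N-1}(-2\eta),
\label{palm}
\end{equation}
with $L^{(1)}_{N-1}$ a Laguerre polynomial. In words, prescribing a zero at $\zeta$ merely multiplies $f$ by $b_\zeta$.

Apply Eq.~(\ref{step}) at $z=\zeta$ with $k=N$. The delta function forces $A$ to have a unit null vector $e$. Let $A'$ be the restriction of $A$ to the hyperplane $V$ orthogonal to $e$. Then
\begin{equation}
\delta^2(\det A)\,dA=dV\,dA',
\label{coarea}
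\end{equation}
where $dV$ has total volume $\pi^{N-1}/(N-1)!$. To see this, expand the last column of $A$ in the other columns, with coefficients $\gamma\in\mathbb C^{N-1}$, plus a normal component. The Jacobian of $\gamma$ cancels the one from the delta function. This proves Eq.~(\ref{coarea}) at $\gamma=0$, and unitary invariance extends it to all $V$.

The projector splits as $\Pi=\Pi'+{\rm diag}(0,ee^\dagger)$, where $\Pi'$ has rank $N-1$ and is parametrised by $V$ and $A'$. By Eqs.~(\ref{measure}), (\ref{gibbs}), and (\ref{coarea}), $\Pi'$ is distributed precisely as $P_\eta$ with $k=N-1$. The matrix $\hat r$ built from $\Pi'$ and $\tilde r$ is therefore distributed like a reflection matrix. Comparing the two matrices $D$ we find $r=\hat r\,(1-ee^\dagger+b_\zeta ee^\dagger)$, hence $f=b_\zeta\det\hat r$. The prefactor in Eq.~(\ref{palm}) follows by applying Eq.~(\ref{coarea}) to $\Gamma$:
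\begin{equation}
\la\delta^2(\det A)\ra=\big\la\delta^2(\det\Gamma)\det(2\eta+\Gamma^\dagger\Gamma)\big\ra
=\frac{2\eta}{\pi(N-1)!}\big\la\det(2\eta+\Gamma'^\dagger\Gamma')\big\ra=\frac{2\eta}{\pi}\,\ell(\eta).
\end{equation}
The last average is the mean characteristic polynomial of the Laguerre ensemble, for an $N\times(N-1)$ Gaussian matrix $\Gamma'$ \cite{Forrester}.

Sums over zeros are averaged by means of the Kac--Rice identity $\sum_\zeta\delta^2(\omega-\zeta)=|f'(\omega)|^2\delta^2(f(\omega))$. Under the substitution in Eq.~(\ref{palm}) the derivative $f'(\zeta)$ becomes $f(\zeta)/2i\eta$. This is nonzero with probability one, so the zeros are simple.

We are now ready to derive all correlators of $f$. They vanish unless $f$ and $\bar f$ occur equally often, since the phase of $r$ is uniform. The remaining ones are
\begin{equation}
\Big\la\prod_{j=1}^nf(z_j)\overline{f(w_j)}\Big\ra=\frac{\det K(z_l,w_j)}{\det[1/i(\bar w_j-z_l)]},\qquad
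K(z,w)=\int_0^\infty dt\,\Big(\frac{t}{1+t}\Big)^{N}e^{it(z-\bar w)}.
\label{detrule}
\end{equation}
Coinciding arguments follow by continuity. Rules of this type are familiar for ratios of characteristic polynomials \cite{BOS}, where one starts from a determinantal distribution of zeros. Here we proceed in the opposite direction.

Denote by $M_n(w_1)$ the left-hand side of Eq.~(\ref{detrule}) multiplied by the denominator on the right. Thus $M_n(w)=\Delta(\bar w)\la\overline{f(w)}\,\Phi\ra$, with
\begin{equation}
\Phi[f]=\prod_{l}f(z_l)\prod_{j\ge2}\overline{f(w_j)},\qquad
\Delta(u)\propto\frac{\prod_{j\ge2}(u-\bar w_j)}{\prod_l(u-z_l)} .
\end{equation}
The function $\Delta(u)$ is the Cauchy determinant with $\bar w_1$ replaced by $u$. Note that $\Phi[b_\zeta]=\Delta(\bar\zeta)/\Delta(\zeta)$. Take a test function $\varphi(u)=\int dt\,\hat\varphi(t)e^{itu}$, with $\hat\varphi$ smooth and compactly supported in $t>0$. We integrate $\varphi(u)\Delta(u)\Phi/f(u)$ around a large rectangle in the upper half plane, and average.

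By Eq.~(\ref{recursion}), $|f(u)|^{-2}$ is distributed as $\det(1+2yW^{-1})$, with $y={\rm Im}\,u$ and $W=\Gamma^\dagger\Gamma$. Since $\la|\det\Gamma|^{-1}\ra$ is finite, $\la|f(u)|^{-1}\ra$ is bounded by a constant times $(1+y)^{N/2}$. As $\varphi$ decays faster than any power, the top and sides of the rectangle do not contribute in the limit. By dominated convergence $\la|1/f-\bar f|\ra\to0$ for $y\to0$, so the bottom tends to $\int dx\,\varphi(x)M_n(x)$.

There are two kinds of poles. The one at $z_l$ has average residue $-i\varphi(z_l)m_l$, where $m_l$ is $(-1)^{l+1}$ times the quantity $M_{n-1}$ with $w_1$ and $z_l$ deleted. The zeros of $f$ give, according to Eq.~(\ref{palm}), the absolutely convergent contribution
\begin{equation}
\Big\la\sum_\zeta\frac{\varphi(\zeta)\Delta(\zeta)\Phi}{f'(\zeta)}\Big\ra
=\frac i\pi\int d^2\zeta\,\ell(\eta)\varphi(\zeta)\Delta(\zeta)\Phi[b_\zeta]\big\la\overline{f(\zeta)}\,\Phi\big\ra
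=\frac i\pi\int d^2\zeta\,\ell(\eta)\varphi(\zeta)M_n(\zeta).
\end{equation}
The residue theorem therefore closes on $M_n$:
\begin{equation}
\int dx\,\varphi(x)M_n(x)+2\int d^2\zeta\,\ell(\eta)\varphi(\zeta)M_n(\zeta)=2\pi\sum_lm_l\,\varphi(z_l).
\label{closed}
\end{equation}
The function $M_n(w)$ is analytic in $\bar w$ and bounded by $|\Delta(\bar w)|$, so it has a Paley--Wiener representation $M_n(w)=\int_0^\infty dt\,\hat M(t)e^{-it\bar w}$. Using
\begin{equation}
1+2\int_0^\infty d\eta\,\ell(\eta)e^{-2\eta t}=(1+1/t)^N
\label{laplace}
\end{equation}
we find from Eq.~(\ref{closed}) that $(1+1/t)^N\hat M(t)=\sum_lm_le^{itz_l}$. Hence $M_n(w_1)=\sum_lm_lK(z_l,w_1)$. This is the expansion of $\det K$ along a row, and Eq.~(\ref{detrule}) follows by induction from $M_0=1$.

The $n$-point correlation function of the resonances is $\rho_n=\la\prod_j|f'(z_j)|^2\delta^2(f(z_j))\ra$. We remove the $n$ zeros one at a time with Eq.~(\ref{palm}), and then use Eqs.~(\ref{cauchy}) and (\ref{detrule}):
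\begin{equation}
\rho_n=\prod_j\frac{\ell(y_j)}{2\pi y_j}\prod_{j<l}|b_{z_j}(z_l)|^2\,\Big\la\prod_j|f(z_j)|^2\Big\ra
=\det\Big[\frac1\pi\sqrt{\ell(y_j)\ell(y_l)}\,K(z_j,z_l)\Big]_{j,l=1}^n .
\label{dpp}
\end{equation}
The resonances of a localised waveguide thus form a determinantal point process, as do those of a chaotic cavity \cite{FK}. For $n=N=1$ we obtain $\rho_1=(2\pi y)^{-1}[1-2ye^{2y}E_1(2y)]$, with $E_1$ the exponential integral, which is the density found by Fyodorov and Meibohm \cite{FM}. For very broad resonances $[t/(1+t)]^N$ reduces to $t^N$, and we recover the zeros of Gaussian analytic functions \cite{PV}.

By Eq.~(\ref{laplace}), the integral operator in Eq.~(\ref{dpp}) has the continuous spectrum $1-[t/(1+t)]^N$, $t>0$. For $t\ll N$ this is close to unity, as for the rigid spectra of random matrices. For $t\gg N$ it is small, as in the Poisson limit. The crossover occurs at $t\simeq Nt_0=2N^2\alpha\tau_s$, the same time at which the exponent of the mean echo changes from $\frac32$ to $2$.

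We finally return to the time domain, for $N=1$, where $f=r=\int_0^\infty dt\,R(t)e^{i\omega t}$. Fourier transformation of Eq.~(\ref{detrule}) gives every moment of the impulse response $R$. The case $n=1$ is the result of Ref.~\cite{White}: $\la R(t)\bar R(t')\ra=a(t)\delta(t-t')$, with $a(t)=\theta(t)(1+t)^{-2}$. For $n=2$, subtraction of the two Gaussian pairings leaves
\begin{equation}
\frac{h_{11}h_{22}-h_{12}h_{21}}{(z_1-z_2)(\bar w_1-\bar w_2)},\qquad
h_{jl}=\int dt\,\dot a(t)\,e^{it(z_l-\bar w_j)},
\label{connected}
\end{equation}
where $\dot a=\delta(t)-2\theta(t)(1+t)^{-3}$. This is the Fourier transform of the fourth cumulant
\begin{equation}
\la\!\la R(t_1)R(t_2)\bar R(t_3)\bar R(t_4)\ra\!\ra=\delta(t_1+t_2-t_3-t_4)\int_{-\infty}^{\min_jt_j}dt'\,\dot a(t')\,\dot a(t_1+t_2-t').
\label{cumulant}
\end{equation}
To verify this, fix $t'$ and $T=t_1+t_2$, and integrate $t_1$ and $t_3$ from $t'$ to $T-t'$. The two integrations produce the denominator of Eq.~(\ref{connected}), and the four boundary terms combine into the numerator.

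A pulse with envelope $u_0(t)$ has reflected intensity $I=|R*u_0|^2$, whose variance follows exactly from Eq.~(\ref{cumulant}) by convolution. At times long compared to the duration of the pulse we may set all $t_j=t$ in the integral over $t'$, which is then elementary. Restoring units, with $t_0=4\tau_s$, we obtain
\begin{align}
\frac{\la I^2\ra}{\la I\ra^2}&=2+\frac{\tau_p}{t_0}\,\Xi\Big(\frac t{t_0}\Big),\qquad
\tau_p=\frac{\int dt\,|u_0*u_0|^2}{(\int dt\,|u_0|^2)^2},\label{variance}\\
\Xi(t)&=\frac{3t}{2(1+2t)}-\frac{(1+t)^2(2+3t)}{(1+2t)^3}+\frac{3\ln(1+2t)}{4(1+t)} .
\end{align}
The Rayleigh value $2$ of Ref.~\cite{Burridge} is the limit $\tau_p\to0$. The correction starts at $\Xi(0)=-2$, changes sign between $t=t_0/2$ and $t=t_0$, and tends to $\frac38$. The early echo therefore fluctuates less than a Gaussian signal and the late echo more. The excess $3\tau_p/32\tau_s$ does not decay with time, and it is large for a pulse that lasts many scattering times.

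To summarise, the reflection matrix of a semi-infinite disordered waveguide is statistically invariant under a Darboux transformation. This fixes its distribution at any number of frequencies, for any number of modes, in both symmetry classes. The determinantal formulas have been derived only for broken time-reversal symmetry or a single mode, and the closed form for the variance of the echo only for a single mode. In the other cases Eq.~(\ref{recursion}) reduces each frequency correlator to a finite-dimensional Gaussian integral. We have not evaluated these integrals beyond the mean, and it would be of interest to do so for the variance at $N\gg1$, across the transition from diffusion to localisation.

\begin{thebibliography}{99}
\bibitem{noteFP} The correspondence can be checked for two real frequencies, with $x_m=\cot(\phi_m/2)$ and $\phi_m$ the eigenphases of $r_1^\dagger r_2$. In a basis where $r_1=1$ and $r_2$ is diagonal, Eq.~(\ref{wave}) gives $\la dx_mdx_{m'}\ra=2(1+x_m^2)\delta_{mm'}ds$. The generator of the noise is a sum of squares of vector fields that preserve $|\det(r_1-r_2)|^{-2\kappa}$ times the two circular measures. It is therefore symmetric with respect to the weight $\prod_{m<m'}|x_m-x_{m'}|^\beta$. The frequency difference adds the drift $-\frac12\delta\omega(1+x_m^2)$. These properties determine the Fokker--Planck equation, which is that of Ref.~\cite{TB} with $\frac12\delta\omega$ replaced by $\kappa\alpha\tau_s\delta\omega$.
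\bibitem{noteReal} The boundary value exists at each fixed $\omega$ with probability one, by Fatou's theorem and because $dB\to e^{i\nu s}dB$ shifts the frequency without changing the ensemble. It is also the limit of long lossless samples. Indeed, $r$ is an analytic function of the reflection matrix at depth $L$, whose overall phase is uniform. Averaging $r$ over the disorder beyond $L$ thus gives the reflection matrix $r_L$ of a sample of length $L$. Hence $r_L$ is a bounded martingale that converges to $r$.
\end{thebibliography}

\end{document}
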